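# Full strong exceptional collections of vector bundles on rational surfaces and iterated blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth projective rational surface has a full strong exceptional collection of vector bundles. In particular, Orlov's conjecture on strong exceptional collections holds for all smooth projective toric surfaces. We prove the same in every dimension for varieties built from projective bundles and blow-ups whose centres have such collections. These include the moduli spaces $\overline M_{0,n}$ and Efimov's Fano counterexamples to King's conjecture. The proof extends a mutation mechanism of Tevelev and Urzúa from general smoothings of surfaces to varieties that need not be general.

## 1. Introduction

Varieties are smooth, projective and connected, over an algebraically closed field $k$ of any characteristic. Sheaves are coherent, and $D(X)$ is the bounded derived category.

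A sequence of sheaves $(A_1,\dots,A_n)$ is an *exceptional collection* if $\operatorname{Ext}^\bullet(A_i,A_i)=k$ and $\operatorname{Ext}^\bullet(A_j,A_i)=0$ for $j>i$. It is *full* if it generates $D(X)$. It is *strong* if $\operatorname{Ext}^{>0}(A_i,A_j)=0$ for all $i,j$. A full strong exceptional collection identifies $D(X)$ with the derived category of a finite quiver with relations and without oriented cycles [Bo].

### Previous results

Orlov's formulas for projective bundles and blow-ups [Or] give a full exceptional collection on every rational surface. They do not preserve strongness. King conjectured that every smooth projective toric variety has a full strong exceptional collection of line bundles. This is false for surfaces [HP1] and for Fano varieties [Ef].

Kawamata [Ka] constructed full exceptional collections on all smooth projective toric Deligne–Mumford stacks. Orlov conjectured that such stacks always have a full *strong* exceptional collection; see the introduction of [Ef].

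For rational surfaces, the best general results I know of are due to Hille and Perling.

* A surface obtained from a Hirzebruch surface by at most two rounds of blowing up distinct points has a full strong exceptional collection of line bundles. For toric surfaces other than $\mathbb P^2$ this condition is also necessary, and it forces the Picard number to be at most 14 [HP2].
* Every rational surface has a tilting bundle [HP3]. It is built by universal extensions, which create non-scalar endomorphisms, so its summands do not in general form an exceptional collection.

Other known cases of Orlov's conjecture include toric towers of projective bundles [CM], Fano stacks of dimension or Picard number at most two [BH], and certain blow-ups of Picard number three [Ha]. The version of King's conjecture proved in [B+] concerns the Cox category, which is in general larger than $D(X)$.

Castravet and Tevelev [CT] constructed an $S_n$-equivariant full exceptional collection on $\overline M_{0,n}$, using torsion sheaves and complexes. They also constructed full strong exceptional collections of vector bundles on the GIT quotients $(\mathbb P^1)^n/\!/\mathrm{PGL}_2$ for odd $n$.

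### New results

**Theorem A.** *Every smooth projective rational surface has a full strong exceptional collection of vector bundles.*

Call a variety a *tower* if it is obtained from a point by a finite sequence of the following operations:

1. passing to the projectivization of a vector bundle;
2. blowing up a smooth connected subvariety of codimension at least two that has a full strong exceptional collection of vector bundles.

**Theorem B.** *Every tower has a full strong exceptional collection of vector bundles. The following are towers:*

* *(a) all rational surfaces;*
* *(b) $\overline M_{0,n}$ for all $n\ge3$;*
* *(c) all toric varieties obtained from a point by projectivizing sums of line bundles and blowing up orbit closures, in any order;*
* *(d) the toric Fano varieties $Y_{n,k,a}$ of [Ef], infinitely many of which have no full exceptional collection of line bundles.*

Nothing is assumed about the position of the centres. I do not prove Orlov's conjecture for stacks, or for arbitrary toric varieties of dimension at least three.

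Both theorems follow from a general result on mutations. Say that a sheaf $A$ *generates* a sheaf $B$ if the evaluation map $\operatorname{Hom}(A,B)\otimes A\to B$ is surjective. This relation is transitive. Write $\hom=\dim\operatorname{Hom}$, write $\chi$ for the Euler form, and write $B(x)$ for the fibre of $B$ at a closed point $x$.

**Theorem C.** *Let $(E,Q_0,\dots,Q_m)$ be an exceptional collection of sheaves on a variety $X$, and put $r=\hom(E,Q_0)$. Assume:*

* *(i) $E$ generates $Q_j$ and $\operatorname{Ext}^{>0}(E,Q_j)=0$, for all $j$;*
* *(ii) $\operatorname{Ext}^{\ge2}(Q_i,Q_j)=0$ for all $i,j$;*
* *(iii) $r>\dim Q_0(x)$ for all $x$; and if $r=2$ and $m\geq 1$, then $\chi(E,Q_1)>\chi(Q_0,Q_1)$.*

*Then finitely many mutations transform the collection into a strong exceptional collection of sheaves. If $E$ is a vector bundle and each $Q_j$ has local projective dimension at most one, the resulting sheaves are vector bundles.*

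Hypothesis (ii) is the one under which Hille and Perling [HP3] obtain a tilting object. Theorem C shows that, given (i) and (iii), one can remove the $\operatorname{Ext}^1$ groups and keep the collection exceptional.

### The idea and its origin

Tevelev and Urzúa [TU] study exceptional collections on a general smoothing of a cyclic quotient surface singularity. Their collection attached to an M-resolution has nonzero $\operatorname{Ext}^1$ groups. They mutate it into a strong collection of bundles of larger rank, attached to the N-resolution. Their mutations are realized by antiflips. In particular, an adjacent pair with a Hom space of dimension $\delta\ge2$ can be mutated indefinitely and remains a pair of vector bundles, with ranks satisfying $n_{l+1}=\delta n_l-n_{l-1}$.

We take two ideas from [TU]: strongness can be gained by mutating towards larger ranks, and infinite sequences of bundles of this kind control the process. We call such sequences *trains*.

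The argument of [TU] needs a general smoothing, on which Hom and $\operatorname{Ext}^1$ never occur together between two members. For infinitely near blow-ups they do occur together. We replace genericity by largeness of $\delta$. We move far along one train and then use the next sheaf of the collection to start a new train, with much larger $\delta$. A linear algebra estimate shows that this creates no higher Ext groups.

## 2. Trains

A *generating pair* is an exceptional pair of sheaves $(A,B)$ such that $\operatorname{Ext}^{>0}(A,B)=0$ and $A$ generates $B$. Put $W=\operatorname{Hom}(A,B)$ and define $K$ by
$$0\to K\to W\otimes A\to B\to0 .$$

We use the following standard facts about left mutation [Bo]. Replacing an adjacent generating pair $(A,B)$ in an exceptional collection by $(K,A)$ gives an exceptional collection that generates the same subcategory. Applying $\operatorname{Hom}(-,A)$ gives $\operatorname{Ext}^{>0}(K,A)=0$ and $\operatorname{Hom}(K,A)=W^*$. The evaluation map $W^*\otimes K\to A$ is obtained from $K\subset W\otimes A$ by contraction.

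**Definition.** A *train* is a sequence of sheaves $E_0,E_1,E_2,\dots$ such that, for every $l\ge1$, the pair $(E_l,E_{l-1})$ is a generating pair with left mutation $(E_{l+1},E_l)$.

Thus, with $W_l=\operatorname{Hom}(E_l,E_{l-1})$, we have $W_{l+1}=W_l^*$ and exact sequences
$$0\to E_{l+1}\to W_l\otimes E_l\to E_{l-1}\to0\qquad(l\ge1).\tag{1}$$
The common dimension of the $W_l$ is the *width* of the train.

Our first lemma gives a condition on representations of a Kronecker quiver that is preserved by the reflection functor of Bernstein, Gelfand and Ponomarev.

Let $W,A,B$ be finite-dimensional vector spaces, with $w=\dim W\ge2$. Call a linear map $\varphi:W\otimes A\to B$ *good* if
$$\operatorname{codim}_B\varphi(W\otimes A')\le(w-1)\operatorname{codim}_AA'$$
for every subspace $A'\subset A$.

**Lemma 1.**

*(a) A good map is surjective. A surjective map with $\dim B<w$ is good.*

*(b) Suppose that $C\xrightarrow{\iota}W\otimes A\xrightarrow{\varphi}B$ is exact in the middle, $C$ is finite-dimensional, and $\varphi$ is good. Then the contraction $\psi:W^*\otimes C\to A$ defined by $\iota$ is good.*

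*Proof.* (a) For the first claim take $A'=A$. For the second, the inequality holds for $A'=A$ by surjectivity. For $A'\neq A$, its left side is at most $w-1$ and its right side is at least $w-1$.

(b) Let $C'\subset C$ be a subspace and put $A'=\psi(W^*\otimes C')$. Then $\iota(C')\subset W\otimes A'$, and the sequence
$$C/C'\to W\otimes(A/A')\to B/\varphi(W\otimes A')$$
is exact in the middle. Hence
$$\dim C/C'\ \ge\ w\dim A/A'-(w-1)\dim A/A'\ =\ \dim A/A'.$$
Since $w-1\ge1$, the map $\psi$ is good. ∎

**Lemma 2 (starting a train).** *Let $(E,Q)$ be a generating pair with $w=\hom(E,Q)>\dim Q(x)$ for all $x$. Then there is a train $(G_l)$ of width $w\ge2$ with $G_0=Q$ and $G_1=E$. If $E$ is a vector bundle and $Q$ has projective dimension at most one, then $G_l$ is a vector bundle for all $l\ge1$.*

*Proof.* Since $Q\ne0$, we have $w\ge2$. By Lemma 1(a), the evaluation map of $(G_1,G_0)$ is good on every fibre.

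Suppose that $(G_l,G_{l-1})$ is a generating pair whose evaluation map is good on every fibre. Let $(G_{l+1},G_l)$ be its mutation. The sequence
$$G_{l+1}(x)\to\operatorname{Hom}(G_l,G_{l-1})\otimes G_l(x)\to G_{l-1}(x)$$
is exact in the middle. By Lemma 1(b), the evaluation map of $(G_{l+1},G_l)$ is good on every fibre. It is therefore surjective, by Nakayama's lemma. This constructs the train by induction.

For the last claim, the kernel of a surjection from a vector bundle onto a sheaf of projective dimension at most one is a vector bundle. ∎

**Lemma 3 (maps into a train).** *Let $(E_l)$ be a train of width $w\ge2$ and let $F$ be a sheaf. Suppose that, for some $l\ge1$:*

* *$\operatorname{Ext}^{>0}(F,E_{l-1})=\operatorname{Ext}^{>0}(F,E_l)=0$;*
* *the composition map $\mu_l:W_l\otimes\operatorname{Hom}(F,E_l)\to\operatorname{Hom}(F,E_{l-1})$ is surjective;*
* *$\hom(F,E_{l-1})<w$.*

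*Then $\operatorname{Ext}^{>0}(F,E_j)=0$ for all $j\ge l-1$.*

*Proof.* By Lemma 1(a), $\mu_l$ is good. Apply $\operatorname{Hom}(F,-)$ to (1). Since $\mu_l$ is surjective, we get $\operatorname{Ext}^{>0}(F,E_{l+1})=0$ and $\operatorname{Hom}(F,E_{l+1})=\ker\mu_l$. The map $\mu_{l+1}$ is the associated contraction, so it is good by Lemma 1(b). Continue by induction. ∎

**Lemma 4 (maps out of a train).** *Let $(E_l)$ be a train of width $r$. Let $Q$ be a sheaf with $\operatorname{Ext}^{>0}(E_0,Q)=\operatorname{Ext}^{>0}(E_1,Q)=0$, and put $q_l=\hom(E_l,Q)$.*

*(a) We have $\operatorname{Ext}^{>0}(E_l,Q)=0$ for all $l$. For $l\ge1$ there is an exact sequence*
$$0\to\operatorname{Hom}(E_{l-1},Q)\to\operatorname{Hom}(E_l,Q)\otimes W_{l+1}\to\operatorname{Hom}(E_{l+1},Q)\to0.\tag{2}$$
*The surjection is composition. Under $W_{l+1}=W_l^*$, the injection sends $f$ to the linear map $W_l\to\operatorname{Hom}(E_l,Q)$, $\alpha\mapsto f\alpha$.*

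*(b) Suppose that $Q\ne0$ and $E_0$ generates $Q$. If $r\ge3$, or if $r=2$ and $q_1>q_0$, then the sequence $q_l$ is eventually strictly increasing.*

*Proof.* For (a), apply $\operatorname{Hom}(-,Q)$ to (1) and use induction on $l$.

For (b), every $E_l$ generates $Q$, so $q_l>0$. By (2),
$$q_{l+1}-q_l=(r-2)q_l+(q_l-q_{l-1}).$$
This settles the case $r=2$. A sequence of positive integers cannot decrease strictly forever, so $q_l\ge q_{l-1}$ for some $l$. If $r\ge3$, all later differences are then positive. ∎

## 3. Proof of Theorem C

A *stage* is an exceptional collection of sheaves
$$(F_1,\dots,F_s,\ E_1,E_0,\ Q_1,\dots,Q_m),\qquad s,m\ge0,$$
in which $E_0,E_1$ begin a train $(E_l)_{l\ge0}$ of width $r\ge2$, and the following hold for all $i,j$.

* **(S1)** $\operatorname{Ext}^{>0}(F_i,F_j)=0$, and $\operatorname{Ext}^{>0}(F_i,E_l)=0$ for **all** $l\ge0$.
* **(S2)** $\operatorname{Ext}^{>0}(A,Q_j)=0$ for $A\in\{F_1,\dots,F_s,E_1,E_0\}$, and $\operatorname{Ext}^{\ge2}(Q_i,Q_j)=0$.
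* **(S3)** $E_0$ generates $Q_j$.
* **(S4)** Every morphism $F_i\to Q_j$ factors through a direct sum of copies of $E_0$.
* **(S5)** If $r=2$ and $m\ge1$, then $\hom(E_1,Q_1)>\hom(E_0,Q_1)$.

A stage with $m=0$ is a strong exceptional collection.

**Proposition 5.** *A stage with parameters $(s,m)$, where $m\ge1$, can be mutated into a stage with parameters $(s+1,m-1)$ whose last members are $Q_2,\dots,Q_m$. If all $F_i$ and $E_l$ are vector bundles and $Q_1$ has projective dimension at most one, then the new $F_i$ and the members of the new train are vector bundles.*

*Proof.* Put $Q=Q_1$ and $q_l=\hom(E_l,Q)$.

**Step 1: moving along the train.** For every $n\geq 0$ and all $i,j$:

* **(3a)** $\operatorname{Ext}^{>0}(E_n,Q_j)=0$.
* **(3b)** $E_n$ generates $Q_j$.
* **(3c)** Every morphism $F_i\to Q_j$ factors through a direct sum of copies of $E_n$.

Indeed, (3a) is Lemma 4(a), and (3b) follows from (S3) by transitivity. For (3c), we have $\operatorname{Ext}^1(F_i,E_{l+1})=0$ by (S1). So by (1), every morphism $F_i\to E_{l-1}$ lifts to $W_l\otimes E_l$. Start from (S4) and apply this for $l=1,\dots,n$.

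The fibre dimensions of $Q$ are bounded. By Lemma 4(b) and (S5), we can therefore fix $n\ge2$ such that
$$q_{n-1}>q_{n-2}\tag{4}$$
and such that $w:=q_n$ satisfies
$$w>r,\qquad w>\hom(F_i,Q)\ \text{ for all }i,\qquad w>\dim Q(x)\ \text{ for all }x.\tag{5}$$
After $n$ mutations the collection is
$$(F_1,\dots,F_s,\ E_{n+1},E_n,\ Q,Q_2,\dots,Q_m).$$

**Step 2: starting a new train.** By (3a) and (3b), $(E_n,Q)$ is a generating pair. By (5) and Lemma 2, there is a train $(G_l)$ of width $w$ with $G_0=Q$ and $G_1=E_n$. With $V=\operatorname{Hom}(E_n,Q)$, its first sequence is
$$0\to G_2\to V\otimes E_n\to Q\to0.\tag{6}$$
Put $F_{s+1}=E_{n+1}$. One more mutation gives
$$(F_1,\dots,F_{s+1},\ G_2,G_1,\ Q_2,\dots,Q_m).$$
We claim that this is a stage, with train $G_1,G_2,G_3,\dots$. The assertion about vector bundles then follows from Lemma 2.

**Step 3: conditions (S2)–(S5).** Let $j\ge2$. For $p\ge1$, sequence (6) gives an exact sequence
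$$V^*\otimes\operatorname{Ext}^p(E_n,Q_j)\to\operatorname{Ext}^p(G_2,Q_j)\to\operatorname{Ext}^{p+1}(Q,Q_j).$$
Both outer terms vanish, so the middle term does too. The rest of (S2) follows from the old (S2) and (3a).

Condition (S3) is (3b). Condition (S4) for $i\le s$ is (3c). For $F_{s+1}=E_{n+1}$, it is the surjectivity in (2), with $l=n$ and with $Q_j$ in place of $Q$. Condition (S5) is vacuous, because $w>r\ge2$.

**Step 4: condition (S1) for $i\le s$.** The old (S1) and exceptionality give $\operatorname{Ext}^{>0}(F_i,F_j)=0$ for all $i,j\le s+1$.

Let $i\le s$. We have $\operatorname{Ext}^{>0}(F_i,G_0)=\operatorname{Ext}^{>0}(F_i,G_1)=0$ by the old (S2) and (S1). The composition map
$$V\otimes\operatorname{Hom}(F_i,G_1)\to\operatorname{Hom}(F_i,G_0)$$
is surjective by (3c), and its target has dimension less than $w$ by (5). Lemma 3 with $l=1$ gives $\operatorname{Ext}^{>0}(F_i,G_j)=0$ for all $j$.

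**Step 5: condition (S1) for $F:=F_{s+1}=E_{n+1}$.** We have $\operatorname{Ext}^{>0}(F,G_1)=0$ and $\operatorname{Hom}(F,G_1)=W_{n+1}=W_n^*$. Also $\operatorname{Ext}^{>0}(F,Q)=0$ by (3a).

Apply $\operatorname{Hom}(F,-)$ to (6). The resulting map $V\otimes W_{n+1}\to\operatorname{Hom}(F,Q)$ is the surjection in (2) for $l=n$. Therefore $\operatorname{Ext}^{>0}(F,G_2)=0$, and $\operatorname{Hom}(F,G_2)$ is the subspace
$$C=\{\,\alpha\mapsto f\alpha\ :\ f\in\operatorname{Hom}(E_{n-1},Q)\,\}\subset V\otimes W_n^*.$$
The composition map
$$\operatorname{Hom}(G_2,G_1)\otimes\operatorname{Hom}(F,G_2)\to\operatorname{Hom}(F,G_1)\tag{7}$$
is the contraction $V^*\otimes C\to W_n^*$.

Suppose that (7) is not surjective. Then some nonzero $\alpha\in W_n$ annihilates its image. This means that $f\alpha=0$ for every $f\in\operatorname{Hom}(E_{n-1},Q)$. So the subspace $\operatorname{Hom}(E_{n-1},Q)\otimes\alpha$, of dimension $q_{n-1}$, lies in the kernel of the composition map
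$$\operatorname{Hom}(E_{n-1},Q)\otimes W_n\to\operatorname{Hom}(E_n,Q).$$
By (2) for $l=n-1$, that kernel has dimension $q_{n-2}$. This contradicts (4).

Thus (7) is surjective. Its target has dimension $r<w$. Lemma 3 with $l=2$ gives $\operatorname{Ext}^{>0}(F,G_j)=0$ for all $j\ge1$. This completes (S1). ∎

*Proof of Theorem C.* By (i), (iii) and Lemma 2, there is a train $(G_l)$ of width $r\ge2$ with $G_0=Q_0$ and $G_1=E$. One mutation gives $(G_2,G_1,Q_1,\dots,Q_m)$. We check that this is a stage with $s=0$ and train $G_1,G_2,\dots$.

Conditions (S1) and (S4) are vacuous, and (S3) is part of (i). Condition (S2) follows from (i), (ii) and the sequence $0\to G_2\to E^{\oplus r}\to Q_0\to0$, as in Step 3. If $r=2$ and $m\ge1$, the same sequence gives
$$\hom(G_2,Q_1)-\hom(G_1,Q_1)=\chi(E,Q_1)-\chi(Q_0,Q_1)>0,$$
which is (S5).

Now apply Proposition 5 $m$ times. The result is a strong exceptional collection. The claim about vector bundles follows from Lemma 2 and Proposition 5. ∎

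**Example.** Apply the proof to $(\mathcal O,\mathcal O(1),\mathcal O(2))$ on $\mathbb P^2$. The train of the first stage is $\mathcal O,\Omega^1(1),\dots$, with ranks $1,2,5,13,\dots$. For $Q=\mathcal O(2)$ we get $q_0,q_1,q_2=6,15,39$. Taking $n=2$ gives bundles of ranks $13$, $\ 39\cdot5-1=194$, and $5$. These form a Markov triple, as the ranks of any full exceptional collection of bundles on $\mathbb P^2$ must. In general the ranks grow very fast, and we make no attempt to minimize them.

## 4. Projective bundles and blow-ups

Call $X$ *prepared* if it has a full exceptional collection of sheaves $(\mathcal O_X,Q_0,\dots,Q_m)$, with $m\ge1$, satisfying the following.

* **(P1)** Each $Q_j$ is globally generated, has projective dimension at most one, and has $H^{>0}(X,Q_j)=0$.
* **(P2)** $\operatorname{Ext}^{\ge2}(Q_i,Q_j)=0$ for all $i,j$.
* **(P3)** $Q_0$ is a vector bundle, and either $h^0(Q_0)\ge3$ or $\chi(\mathcal O_X,Q_1)>\chi(Q_0,Q_1)$.

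For $d\ge2$, Beilinson's collection $(\mathcal O,\mathcal O(1),\dots,\mathcal O(d))$ shows that $\mathbb P^d$ is prepared.

**Corollary 6.** *A prepared variety has a full strong exceptional collection of vector bundles.*

*Proof.* The bundle $Q_0$ is globally generated. It is not trivial, since $\operatorname{Hom}(Q_0,\mathcal O_X)=0$. Hence $h^0(Q_0)>\operatorname{rk}Q_0$. So Theorem C applies with $E=\mathcal O_X$, and mutations preserve fullness. ∎

We recall Orlov's formulas [Or]. In both, the indicated functors are fully faithful and the decomposition is semiorthogonal.

If $f:Y\to X$ is the projectivization of a bundle of rank $c$, then
$$D(Y)=\langle Lf^*D(X),\ Lf^*D(X)\otimes\mathcal O(1),\ \dots,\ Lf^*D(X)\otimes\mathcal O(c-1)\rangle.\tag{8}$$

Let $f:Y\to X$ be the blow-up of a smooth subvariety $Z$ of codimension $c\ge2$. Let $i:P\to Y$ be the exceptional divisor, $p:P\to Z$ its projection, and $\mathcal O_P(1)=\mathcal O_Y(-P)|_P$. Then
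$$D(Y)=\langle Lf^*D(X),\ i_*p^*D(Z),\ \dots,\ i_*(p^*D(Z)\otimes\mathcal O_P(c-2))\rangle.\tag{9}$$

**Proposition 7.**

*(a) If $X$ is prepared or $X=\mathbb P^1$, then the projectivization $Y$ of any bundle of rank $c\ge2$ on $X$ is prepared.*

*(b) Let $X$ be prepared. Let $Z\subset X$ be a smooth connected subvariety of codimension $c\ge2$ with a full strong exceptional collection of vector bundles. Then $Y=\operatorname{Bl}_ZX$ is prepared.*

*Proof.* Let $f:Y\to X$ be the projection and $(\mathcal O_X,Q_0,\dots,Q_m)$ the given collection. For $X=\mathbb P^1$ take $(\mathcal O,\mathcal O(1))$, which satisfies (P1) and (P2).

We treat both cases together. In case (a), put $Z=X$, $P=Y$, $p=f$ and $i=\mathrm{id}$, and let the index $a$ range over $1,\dots,c-1$. In case (b), use the notation of (9) and let $a$ range over $0,\dots,c-2$.

In both cases $Z$ has a full strong exceptional collection of vector bundles $(T_1,\dots,T_e)$. In case (a) this is Corollary 6, or is clear for $\mathbb P^1$. Fix an ample line bundle $L$ on $Z$ and an integer $N$, and put
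$$R_{a,t}=p^*\big(T_t\otimes L^{(a+1)N}\big)\otimes\mathcal O_P(a).$$
By (8) or (9), the sequence
$$\big(\mathcal O_Y,\ Lf^*Q_0,\dots,Lf^*Q_m,\ (i_*R_{a,t})_{a,t}\big),\tag{10}$$
with the pairs $(a,t)$ in lexicographic order, is a full exceptional collection. We show that it satisfies (P1)–(P3) for $N\gg0$.

**The old members.** Choose resolutions $0\to A_j\to B_j\to Q_j\to0$ by vector bundles. Since $f$ is dominant, $f^*A_j\to f^*B_j$ is generically injective, hence injective. So $Lf^*Q_j=f^*Q_j$ is a sheaf of projective dimension at most one, and it is globally generated. Since $Lf^*$ is fully faithful, the Ext groups among $\mathcal O_Y$ and the $f^*Q_j$ are the same as on $X$.

**The choice of $N$.** Let $U=p_*\mathcal O_P(1)$. For $d\ge0$ we have $Rp_*\mathcal O_P(d)=\operatorname{Sym}^dU$, and $p^*\operatorname{Sym}^dU\to\mathcal O_P(d)$ is surjective. By the projection formula and Serre's theorems on $Z$, the following hold for $N\gg0$.

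* **(α)** Every $R_{a,t}$ is globally generated.
* **(β)** $H^{>0}(P,\ p^*(M^\vee|_Z)\otimes R_{a,t})=0$ whenever $M$ is $\mathcal O_X$, some $A_j$, or some $B_j$.
* **(γ)** $H^{>0}(P,\ R_{a,t}^\vee\otimes R_{b,u}\otimes\mathcal O_P(-\varepsilon))=0$ for $a<b$ and $\varepsilon\in\{0,1\}$.

For (γ), note that $b-a-\varepsilon\ge0$. So the group in question is
$$H^{>0}\big(Z,\ T_t^\vee\otimes T_u\otimes\operatorname{Sym}^{b-a-\varepsilon}U\otimes L^{(b-a)N}\big).$$

**Condition (P1) for the new members.** The sheaf $i_*R_{a,t}$ is a vector bundle on $Y$ or on a Cartier divisor in $Y$. So it has projective dimension at most one. It is globally generated by (α), and it has no higher cohomology by (β).

**Condition (P2).** By (β), we have $\operatorname{Ext}^{>0}(f^*M,i_*R_{a,t})=0$ for $M=A_j$ and $M=B_j$. The resolution of $f^*Q_j$ then gives $\operatorname{Ext}^{\ge2}(f^*Q_j,i_*R_{a,t})=0$.

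It remains to consider $R=R_{a,t}$ and $R'=R_{b,u}$ with $a\le b$. If $a=b$, full faithfulness gives
$$\operatorname{Ext}^{>0}(i_*R,i_*R')=\operatorname{Ext}^{>0}(T_t,T_u)=0.$$
Let $a<b$. In case (a) the required vanishing is (γ) with $\varepsilon=0$. In case (b), the complex $Li^*i_*R$ has cohomology $R$ in degree $0$ and $R\otimes\mathcal O_P(1)$ in degree $-1$. By adjunction there are exact sequences
$$H^q(P,R^\vee\otimes R')\to\operatorname{Ext}^q_Y(i_*R,i_*R')\to H^{q-1}(P,R^\vee\otimes R'\otimes\mathcal O_P(-1)).$$
For $q\ge2$ both outer terms vanish by (γ).

**Condition (P3).** If $X$ is prepared, (P3) is inherited by full faithfulness. If $X=\mathbb P^1$, then (10) begins with $\mathcal O_Y,\ f^*\mathcal O(1),\ R_{1,1}$. Here $M=Rf_*R_{1,1}$ is a nonzero vector bundle on $\mathbb P^1$, so
$$\chi(\mathcal O_Y,R_{1,1})-\chi(f^*\mathcal O(1),R_{1,1})=\chi(M)-\chi(M(-1))=\operatorname{rk}M>0.\qquad∎$$

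## 5. Proof of Theorems A and B

A projective bundle over a point is a projective space. Points and $\mathbb P^1$ have no subvarieties of codimension at least two. So by Proposition 7 and induction on the number of steps, every tower is a point, or $\mathbb P^1$, or prepared. Corollary 6 now gives the first assertion of Theorem B. It remains to check the four families.

**(a) Rational surfaces.** A rational surface is either $\mathbb P^2$ or is obtained from a $\mathbb P^1$-bundle over $\mathbb P^1$ by successively blowing up points. Hence it is a tower. This proves Theorem A.

**(b) The spaces $\overline M_{0,n}$.** The spaces $\overline M_{0,3}$ and $\overline M_{0,4}$ are a point and $\mathbb P^1$. For $n\ge4$, Keel [Ke, §1] constructs $\overline M_{0,n+1}$ from $\overline M_{0,n}\times\mathbb P^1$ by a sequence of blow-ups along smooth centres of codimension two. Each connected component of a centre is isomorphic to a boundary divisor $\overline M_{0,a}\times\overline M_{0,b}$ of $\overline M_{0,n}$, where $a,b<n$.

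By induction, both factors have full strong exceptional collections of vector bundles. Their external products form such a collection on the product. Also $\overline M_{0,n}\times\mathbb P^1$ is a projective bundle over a tower. So $\overline M_{0,n+1}$ is a tower.

**(c) Toric varieties.** Call the varieties in (c) *toric towers*. We first show, by induction on the number of steps, that every orbit closure in a toric tower is a toric tower. Let $X$ be a toric tower for which this holds.

An orbit closure in $\mathbb P(\bigoplus L_j)\to X$ has the form $\mathbb P(\bigoplus_{j\in J}L_j|_S)$, for an orbit closure $S\subset X$. So it is a toric tower.

Now consider $\operatorname{Bl}_ZX$, where $Z$ is an orbit closure. The normal bundle of $Z$ is a sum of line bundles, so orbit closures inside the exceptional divisor have the form just described. Any other orbit closure is the strict transform of an orbit closure $S\not\subset Z$. It is isomorphic either to $S$ or to the blow-up of $S$ along the orbit closure $S\cap Z$. This proves the claim.

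Thus every centre used to build a toric tower is a toric tower of smaller dimension. By induction on dimension and the first assertion of Theorem B, every toric tower is a tower.

**(d) Efimov's varieties.** We use the description of the fan of $Y_{n,k,a}$ in [Ef, §§5–6]. Its ray generators fall into five sets $X_0,\dots,X_4$. The set $X_4$ consists of a single vector $v$, which is the sum of the vectors in $X_1\cup X_2$. A maximal cone is obtained by omitting one vector from each of $X_j$, $X_{j+1}$ and $X_{j+3}$, for some $j\in\mathbb Z/5$.

So the maximal cones containing $v$ omit some $u\in X_0$, some $u'\in X_3$, and one vector of $X_1\cup X_2$. For fixed $u,u'$, these cones form the star subdivision at $v$ of the smooth cone spanned by all generators other than $u,u',v$. Hence $Y_{n,k,a}$ is the blow-up, along an orbit closure, of a smooth complete toric variety of Picard number two. By Kleinschmidt's classification [Kl], the latter is the projectivization of a sum of line bundles on a projective space. So (c) applies. ∎
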